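\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Average kissing numbers in dimensions 8 and 24]{A short proof for the average kissing numbers in dimensions 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The average kissing number of a Euclidean space is the supremum of the average degrees of contact graphs of finite packings of balls with arbitrary radii. Bockhaus and Glazyrin recently proved that it equals \(240\) in dimension \(8\) and \(196560\) in dimension \(24\). Their certificates were found by semidefinite programming and verified by computer. We give a short proof of both equalities that can be checked by hand. In each dimension it uses one explicit polynomial in two variables, the product of a linear factor and a square.
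\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The kissing number \(\tau_n\) counts how many unit balls in \(\mathbb{R}^n\) can touch a given unit ball without overlapping. Its study goes back to Newton and Gregory, and few exact values are known. Two of them are \(\tau_8=240\) and \(\tau_{24}=196560\), which are attained in the \(E_8\) and Leech lattices. The upper bounds, due to Levenshtein \cite{Lev} and to Odlyzko and Sloane \cite{OS}, each follow from a single explicit polynomial.

When the radii are allowed to vary, one ball may have any number of neighbors, and the natural quantity is the average. A \textit{packing} is a set of closed balls with pairwise disjoint interiors. For a finite packing \(P\), let \(E(P)\) be the set of its unordered tangent pairs. The \textit{average kissing number} is
\[
\kappa_n=\sup_P \frac{2|E(P)|}{|P|},
\]
where \(P\) runs over the nonempty finite packings in \(\mathbb{R}^n\).

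Kuperberg and Schramm \cite{KS} introduced this quantity and showed that \(12.56<\kappa_3<14.93\). In particular, \(\kappa_3\) is larger than \(\tau_3=12\). Charging each tangency to the smaller ball gives \(\kappa_n\le 2\tau_n\). This estimate was improved by Glazyrin \cite{Gla} in dimensions \(4\) and \(5\), and by Dostert, Kolpakov, and Oliveira \cite{DKO} in dimensions up to \(9\). Bockhaus and Glazyrin \cite{BG} then computed better bounds for \(3\le n\le 30\) and found the first exact values beyond the plane.

\begin{theorem}[Bockhaus and Glazyrin \cite{BG}]\label{thm:main}
\(\kappa_8=240\) and \(\kappa_{24}=196560\).
\end{theorem}

Their proof appears to be the only one so far. Its certificates consist of \(11\) and \(15\) rational \(6\times 6\) matrices, obtained by solving semidefinite programs and rounding the solutions under exact equality constraints. Each certificate defines a polynomial in three variables. The sign of this polynomial is verified by computer, using Bernstein subdivision and separate Hessian estimates near its zeros.

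We prove Theorem \ref{thm:main} with no such computation. As in \cite{BG}, it is deduced from an inequality for the neighbors of one ball. Let \(g_n(r)\) be the number
\[
1+(n-1)\,\frac{r-1}{r+1}
\]
truncated to \([0,2]\), that is, replaced by \(0\) if it is negative and by \(2\) if it exceeds \(2\).

\begin{theorem}\label{thm:local}
Let \((n,M)\) be \((8,240)\) or \((24,196560)\). If non-overlapping balls of radii \(r_1,\ldots,r_m\) are externally tangent to a unit ball in \(\mathbb{R}^n\), then
\begin{equation}\label{eq:local}
g_n(r_1)+\ldots+g_n(r_m)\le M.
\end{equation}
\end{theorem}

Two observations shorten the proof. First, after an application of the Cauchy--Schwarz inequality, the radii of two neighbors enter the non-overlapping condition only through a geometric mean \(\sqrt{z_iz_j}\). Positive semidefiniteness then reduces to the nonnegativity of the coefficients of some cubic polynomials. Second, the constant term of the Gegenbauer expansion need not be positive semidefinite, because a concavity property suffices. Together these let us use a linear factor times a square, whose sign needs no verification. The paper concerns only the exact values. We do not reprove the numerical bounds of \cite{BG} in the other dimensions.

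Section \ref{sect:aux} deduces Theorem \ref{thm:main} from Theorem \ref{thm:local}. Section \ref{sect:LP} recalls two standard ingredients of linear programming bounds. In Section \ref{sect:new} we prove a criterion for \eqref{eq:local}, and in Section \ref{sect:exact} we give the two polynomials and check that they satisfy it.

\section{Upper bounds via double counting}\label{sect:aux}

Kuperberg and Schramm \cite{KS} shared each tangency between its two balls according to the areas of certain spherical caps. Bockhaus and Glazyrin \cite[Theorem 4.1]{BG} observed that any function \(g\ge0\) with \(g(r)+g(1/r)\ge2\) can play this role. The variable \(\frac{r-1}{r+1}\) and the truncation at \(0\) and \(2\) also come from their paper. We repeat the argument for \(g_n\).

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:local}]
Replacing \(r\) by \(1/r\) changes the sign of \(\frac{r-1}{r+1}\), so \(g_n(r)+g_n(1/r)=2\). Let \(P\) be a finite packing with radii \(r_i\). Apply \eqref{eq:local} to the neighbors of each ball, after rescaling that ball to radius \(1\), and add the results:
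\[
2|E(P)|=\sum_{\{i,j\}\in E(P)}\bigl(g_n(r_i/r_j)+g_n(r_j/r_i)\bigr)\le M|P|.
\]
Hence \(\kappa_n\le M\).

The \(E_8\) and Leech lattices have \(240\) and \(196560\) shortest nonzero vectors, respectively \cite[Chapter 4]{CS}. Scale the lattice to minimum distance \(2\) and place unit balls at its points of norm at most \(T\). Every ball whose center has norm at most \(T-2\) has \(M\) neighbors, and the proportion of such balls tends to \(1\) as \(T\to\infty\). Hence \(\kappa_n\ge M\).
\end{proof}

\section{Linear programming tools}\label{sect:LP}

For \(n\ge 3\), let \(P_k^n\) be the Gegenbauer polynomials. They are the orthogonal polynomials for the weight \((1-t^2)^{(n-3)/2}\) on \([-1,1]\), with \(\deg P_k^n=k\) and \(P_k^n(1)=1\).

\begin{proposition}[Schoenberg \cite{Sch}]\label{prop:sch}
For all \(k\ge0\), all \(x_1,\ldots,x_m\in S^{n-1}\), and all real \(v_1,\ldots,v_m\),
\[
\sum_{i,j=1}^m v_iv_jP_k^n(x_i\cdot x_j)\ge0.
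\]
\end{proposition}

Delsarte, Goethals, and Seidel \cite{DGS} used this to show that \(\tau_n\le f(1)/f_0\) whenever \(f=\sum f_kP_k^n\) is non-positive on \([-1,\frac12]\), with \(f_0>0\) and all \(f_k\ge0\). For balls of different radii, the threshold \(\frac12\) changes as follows; compare \cite{DKO}, \cite{BG}.

\begin{lemma}\label{lem:ip}
Suppose that non-overlapping balls of radii \(r\) and \(r'\) touch \(S^{n-1}\) from outside at \(x\) and \(x'\). Then
\[
x\cdot x'\le 1-\frac12\cdot\frac{2r}{1+r}\cdot\frac{2r'}{1+r'}.
\]
\end{lemma}

\begin{proof}
The centers are \((1+r)x\) and \((1+r')x'\). Their squared distance equals \((r-r')^2+2(1+r)(1+r')(1-x\cdot x')\), and it is at least \((r+r')^2\).
\end{proof}

\section{An approach via one-parameter families}\label{sect:new}

De Laat, Oliveira, and Vallentin \cite{LOV} extended the linear programming bound to several radii by replacing the coefficients \(f_k\) with positive semidefinite matrices. In \cite{DKO} and \cite{BG} they are replaced with kernels depending on two radii. We estimate the same kind of double sum, but our coefficients are polynomials in one variable \(z\).

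\begin{theorem}\label{thm:crit}
Let \(n\ge3\), \(L\ge1\), and \(M>0\). For real polynomials \(U\) and \(V\) in \(t\), write
\[
f(t,z)=(2Lt-L-1+z)(U+zV)^2=\sum_k F_k(z)P_k^n(t),
\]
and let \(F_0(z)=c_0+c_1z+c_2z^2+c_3z^3\). Suppose that:
\begin{enumerate}
\item[(a)] for every \(k\ge1\), the polynomial \(F_k\) has nonnegative coefficients;
\item[(b)] \(c_2z^2+4c_1z+9c_0\le0\) for all \(z>0\);
\item[(c)] if \(|a-1|\le\frac1{n-1}\) and \(z=1+L(a^2-1)\), then \(z>0\), \(f(1,z)>0\), and
\[
\frac{MF_0(z)}{f(1,z)}\ge 1+(n-1)(a-1).
\]
\end{enumerate}
Then \eqref{eq:local} holds for all non-overlapping balls externally tangent to a unit ball in \(\mathbb{R}^n\).
\end{theorem}

\begin{proof}
Discard the balls with \(g_n(r_i)=0\). Let \(x_i\in S^{n-1}\) be the points of tangency of the remaining balls, and put
\[
a_i=\min\left\{\frac{2r_i}{1+r_i},\,\frac{n}{n-1}\right\},\qquad z_i=1+L(a_i^2-1).
\]
Then \(|a_i-1|\le\frac1{n-1}\) and \(g_n(r_i)=1+(n-1)(a_i-1)>0\). By (c), the numbers \(z_i\), \(f(1,z_i)\), and \(F_0(z_i)\) are positive, and it suffices to prove that
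\[
S:=\sum_i\frac{F_0(z_i)}{f(1,z_i)}\le1.
\]

Write \(t_{ij}=x_i\cdot x_j\) and \(z_{ij}=\sqrt{z_iz_j}\). Since \(La_i^2=(L-1)+z_i\), the Cauchy--Schwarz inequality gives \(La_ia_j\ge (L-1)+z_{ij}\). For \(i\ne j\), Lemma \ref{lem:ip} now yields
\[
2Lt_{ij}\le 2L-La_ia_j\le L+1-z_{ij}.
\]
This says that the linear factor of \(f\) is non-positive, so
\begin{equation}\label{eq:sign}
f(t_{ij},z_{ij})\le0\qquad\text{for } i\ne j.
\end{equation}

The second derivative of \(F_0(z)/z^3\) with respect to \(\log z\) is \((c_2z^2+4c_1z+9c_0)/z^3\). By (b), \(F_0(z)/z^3\) is therefore concave in \(\log z\). Its value at \(z_{ij}\) is at least the arithmetic mean, and hence at least the geometric mean, of its positive values at \(z_i\) and \(z_j\). The powers of \(z\) cancel, leaving
\begin{equation}\label{eq:concave}
F_0(z_{ij})\ge\sqrt{F_0(z_i)F_0(z_j)}.
\end{equation}

Now let \(w_i=\sqrt{F_0(z_i)}/f(1,z_i)>0\). For \(k\ge1\), apply Proposition \ref{prop:sch} with \(v_i=w_iz_i^{p/2}\) for \(p=0,1,2,3\). Together with (a), this gives
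\begin{equation}\label{eq:psd}
\sum_{i,j}w_iw_jF_k(z_{ij})P_k^n(t_{ij})\ge0.
\end{equation}
Using \eqref{eq:sign}, \eqref{eq:psd}, and \eqref{eq:concave} in this order, we obtain
\[
S=\sum_i w_i^2f(1,z_i)\ge\sum_{i,j}w_iw_jf(t_{ij},z_{ij})\ge\sum_{i,j}w_iw_jF_0(z_{ij})\ge S^2.
\]
Thus \(S\le1\).
\end{proof}

\begin{remark}
The ratio \(f(1,z_i)/F_0(z_i)\) is an ordinary linear programming bound for the number of neighbors when all of them have parameter \(z_i\). The inequality \(S\le1\) says that, even when the sizes are mixed, the reciprocals of these bounds add up to at most \(1\).
\end{remark}

\section{Explicit solutions}\label{sect:exact}

We now prove Theorem \ref{thm:local} by checking the conditions of Theorem \ref{thm:crit}.

\subsection{Choice of polynomials}
For \(n=8\), take \(L=2\), put \(y=2t\), and let
\begin{equation}\label{eq:f8}
f=(2y-3+z)\bigl(2y^3+3y^2-y-1+z(3y^2+5y+1)\bigr)^2.
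\end{equation}
For \(n=24\), take \(L=8\), put \(y=4t\), and let
\begin{equation}\label{eq:f24}
f=(4y-9+z)\bigl(y+z(y+8)\bigr)^2Q^2,\qquad Q=(y-1)y(y+1)(y+2).
\end{equation}
As before, \(f(1,z)\) denotes the value at \(t=1\).

\begin{remark}
At \(z=1\), these polynomials are positive multiples of
\[
(t-\tfrac12)\,t^2(t+\tfrac12)^2(t+1)^2\quad\text{and}\quad
(t-\tfrac12)(t^2-\tfrac1{16})^2t^2(t+\tfrac12)^2(t+1)^2,
\]
which are the classical polynomials of \cite{Lev}, \cite{OS} with a double root at \(-1\). If only the simple root moved with \(z\), the left side of the inequality in (c) would be \(1+\frac{n-1}{2}(1-a^{-2})\). This function is tangent to the required line at \(a=1\), but lies below it. Letting double roots move corrects the defect.
\end{remark}

Write \(y=\ell t\), where \(\ell=2\) or \(4\), and let \(G_k\) be the positive multiple of \(P_k^n(t)\) that is monic in \(y\). Expanding in the \(G_k\) instead of the \(P_k^n\) changes neither \(F_0\) nor condition (a). In this normalization, the classical expansion of a monomial \cite[\S18.18(iv)]{DLMF} reads
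\begin{equation}\label{eq:mono}
y^m=\sum_{k+2j=m}\frac{m!}{k!\,j!}\cdot\frac{(\ell/2)^{2j}}{(k+n/2)_j}\,G_k,
\end{equation}
where \((x)_j=x(x+1)\cdots(x+j-1)\).

For condition (c), put \(\varepsilon=a^2-1\), so that \(z=1+L\varepsilon\). In both dimensions \((1+a)^2\le(15/7)^2<5\), whence
\[
2(a-1)=\varepsilon-\frac{\varepsilon^2}{(1+a)^2}\le\varepsilon-\frac{\varepsilon^2}{5}.
\]
The inequality in (c) will therefore follow from
\begin{equation}\label{eq:delta}
\Delta:=\frac{MF_0(z)}{f(1,z)}-1-\frac{n-1}{2}\left(\varepsilon-\frac{\varepsilon^2}{5}\right)\ge0.
\end{equation}

\subsection{Verification in dimension 8}
Expanding \eqref{eq:f8} gives \(f=p_0+p_1z+p_2z^2+p_3z^3\), where
\begin{align*}
p_0&=8y^7+12y^6-26y^5-35y^4+20y^3+19y^2-4y-3,\\
p_1&=28y^6+52y^5-53y^4-114y^3+y^2+34y+7,\\
p_2&=30y^5+71y^4-83y^2-40y-5,\\
p_3&=9y^4+30y^3+31y^2+10y+1.
\end{align*}
By \eqref{eq:mono}, the coefficients of \(G_0,\ldots,G_7\) in \(b_0+b_1y+\ldots+b_7y^7\) are
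\begin{gather*}
b_0+\tfrac12b_2+\tfrac35b_4+b_6,\qquad b_1+\tfrac65b_3+2b_5+4b_7,\qquad b_2+2b_4+\tfrac{30}7b_6,\\
b_3+\tfrac{20}7b_5+\tfrac{15}2b_7,\qquad b_4+\tfrac{15}4b_6,\qquad b_5+\tfrac{14}3b_7,\qquad b_6,\qquad b_7.
\end{gather*}
For \(p_0,\ldots,p_3\) they are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccccccc}
 &G_0&G_1&G_2&G_3&G_4&G_5&G_6&G_7\\ \hline
p_0&-25/10&0&3/7&40/7&10&34/3&12&8\\
p_1&37/10&6/5&15&242/7&52&52&28&0\\
p_2&-39/10&20&59&600/7&71&30&0&0\\
p_3&219/10&46&49&30&9&0&0&0
\end{array}
\]
The columns \(G_1,\ldots,G_7\) prove (a). The column \(G_0\) gives
\[
F_0(z)=\tfrac1{10}\,(219z^3-39z^2+37z-25).
\]
Condition (b) holds because \(-39z^2+148z-225\) has negative discriminant.

In (c) we have \(\frac67\le a\le\frac87\), so \(|\varepsilon|<\frac13\) and \(z=1+2\varepsilon>0\). With \(D=(1+\varepsilon)(24+23\varepsilon)^2>0\), we find \(f(1,z)=(1+z)(25+23z)^2=8D\) and
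\[
\frac{240F_0(z)}{f(1,z)}=\frac{24\,(24+154\varepsilon+309\varepsilon^2+219\varepsilon^3)}{D}.
\]
Consequently,
\[
\Delta=\frac{\varepsilon^2\,(3062+1875\varepsilon-7084\varepsilon^2+3703\varepsilon^3)}{10D}.
\]
For \(|\varepsilon|<\frac13\), the cubic in parentheses exceeds \(3062-625-788-138>0\). This proves \eqref{eq:delta}, and hence Theorem \ref{thm:local} for \(n=8\).

\subsection{Verification in dimension 24}
Fix \(k\), and let \(\mu_j\) be the coefficient of \(G_k\) in \(y^jQ^2\). Expanding the first two factors of \eqref{eq:f24} shows that the coefficient of \(G_k\) in \(f\) is
\begin{equation}\label{eq:Fk}
\begin{split}
&(4\mu_3-9\mu_2)+(8\mu_3+47\mu_2-144\mu_1)\,z\\
&\qquad+(4\mu_3+57\mu_2+128\mu_1-576\mu_0)\,z^2+(\mu_2+16\mu_1+64\mu_0)\,z^3.
\end{split}
\end{equation}
By \eqref{eq:mono},
\begin{align*}
Q^2&=y^8+4y^7+2y^6-8y^5-7y^4+4y^3+4y^2\\
&=G_8+4G_7+\tfrac{130}{9}G_6+\tfrac{536}{17}G_5+\tfrac{976}{17}G_4+\tfrac{220}{3}G_3+\tfrac{500}{7}G_2+\tfrac{4000}{91}G_1+\tfrac{3880}{273}G_0.
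\end{align*}
This gives \(\mu_0\) for every \(k\). The numbers \(\mu_1,\mu_2,\mu_3\) follow either from \eqref{eq:mono} or from the three-term recurrence
\[
yG_k=G_{k+1}+\frac{4k(k+21)}{(k+10)(k+11)}\,G_{k-1}.
\]
All four vanish for \(k>11\). Their values for \(1\le k\le 11\) are listed below. Integers are exact, and the other entries are rounded to two decimals.
\[
\begin{array}{r|rrrr}
k&\mu_0&\mu_1&\mu_2&\mu_3\\ \hline
1&43.96&98.46&218.02&519.20\\
2&71.43&160&384.54&898.15\\
3&73.33&180.78&429.80&1107.84\\
4&57.41&141.65&379.74&952.35\\
5&31.53&91.82&241.18&703.22\\
6&14.44&41.78&135.78&376.02\\
7&4&17.16&52.63&190.05\\
8&1&4&20&64\\
9&0&1&4&22.95\\
10&0&0&1&4\\
11&0&0&0&1
\end{array}
\]
Every row satisfies
\[
\mu_0\ge0,\qquad \mu_1\ge2.21\mu_0,\qquad \mu_2\ge2.21\mu_1,\qquad \mu_3\ge2.3\mu_2.
\]
Whenever a rounded entry is involved, the margin exceeds \(0.4\), so rounding does not affect these inequalities. They imply
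\begin{align*}
4\mu_3&\ge9\mu_2,\\
8\mu_3+47\mu_2&\ge65.4\mu_2\ge144\mu_1,\\
4\mu_3+57\mu_2+128\mu_1&\ge66.2\mu_2+128\mu_1\ge274\mu_1\ge576\mu_0.
\end{align*}
Thus all the coefficients in \eqref{eq:Fk} are nonnegative, which is (a).

For \(k=0\), the exact values are \((\mu_0,\mu_1,\mu_2,\mu_3)=\frac{20}{273}(194,400,896,1984)\), and \eqref{eq:Fk} becomes
\[
F_0(z)=\tfrac{2560}{273}\,(154z^3-12z^2+3z-1).
\]
Condition (b) holds because \(-12z^2+12z-9\) has negative discriminant.

In (c) we have \(\frac{22}{23}\le a\le\frac{24}{23}\), so \(|\varepsilon|<\frac1{10}\) and \(z=1+8\varepsilon>0\). With \(D=(1+\varepsilon)(1+6\varepsilon)^2>0\), we find \(f(1,z)=1440^2(7+z)(1+3z)^2=128\cdot1440^2D\) and
\[
\frac{196560F_0(z)}{f(1,z)}=\frac{18+441\varepsilon+3600\varepsilon^2+9856\varepsilon^3}{18D}.
\]
Consequently,
\[
\Delta=\frac{\varepsilon^2\,(432-949\varepsilon-27324\varepsilon^2+7452\varepsilon^3)}{90D}.
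\]
For \(|\varepsilon|<\frac1{10}\), the cubic in parentheses exceeds \(432-95-274-8>0\). This proves \eqref{eq:delta} and completes the proofs of Theorems \ref{thm:local} and \ref{thm:main}. \qed

\end{document}
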